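\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{deff}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\id}{\mathrm{id}}
\begin{document}
\title{On the image of the Chern character of matrix factorizations: a local Noether-Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an isolated singularity of order $\nu$ in $2m$ variables. We prove that every matrix factorization of $f$ has zero Chern character once the Taylor coefficients of $f$ in one degree $e\leq m(\nu-2)$ are very general, and that this bound is optimal. We also prove a version for Newton polyhedra. It follows that Efimov's Hodge conjecture for matrix factorizations, with Hodge classes taken in the mixed Hodge structure on vanishing cohomology, is false. An explicit counterexample is $x^2+y^4+z^6+w^{14}+yz^2w^6$.
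\end{abstract}

\section{Introduction}
For a smooth projective variety, Riemann-Roch describes how Chern characters behave under pushforward, and the Hodge conjecture predicts which classes are Chern characters. For matrix factorizations the first half of this picture is well developed. There are formulas for the Chern character and the Euler pairing (\cite{PV}, \cite{KP}, \cite{FK}) and for pushforwards (\cite{Nord}, \cite{Sh}). This paper is about the second half.

Let $W$ be a function on a smooth quasi-projective variety $X$. Efimov \cite{Ef} identified the periodic cyclic homology of $MF(X,W)$ with the vanishing cohomology of $W$. In the abstract of \cite{Ef} he states that Chern characters are Hodge classes, and formulates the conjecture that they span all Hodge classes over $\Q$. Throughout, we take Hodge classes with respect to the mixed Hodge structure on vanishing cohomology (see section \ref{vancoh}). For homogeneous isolated singularities the question amounts to the classical Hodge conjecture for the projective hypersurface, by Brown and Walker \cite{BW2}.

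We consider isolated singularities that need not be homogeneous. We find that terms of high order, which vanishing cohomology need not see, can destroy all Chern characters.

\begin{theorem}\label{A}
Let $f\in\C[[x_1,\dots,x_{2m}]]$ have an isolated critical point and order at least $\nu$. Suppose that for some $e$ with
$$\nu\leq e\leq m(\nu-2)$$
the coefficients of $f$ in degree $e$ are algebraically independent over the field generated by its other coefficients. Then every matrix factorization of $f$ has zero Chern character, both in Hochschild and in periodic cyclic homology. Whenever $\nu\leq m(\nu-2)$, the upper bound on $e$ is optimal.
\end{theorem}

Nothing is assumed about the tangent cone of $f$. For a form and $e=\nu$ this is the Noether-Lefschetz theorem for algebraic cycles on a very general hypersurface. The range $e>\nu$ has no projective counterpart. There is also a version for the generic singularity with a given Newton polyhedron.

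\begin{theorem}\label{B}
Let $\Gamma\subset\mathbb{R}_{\geq0}^{2m}$ be a Newton polyhedron which meets all coordinate axes and contains no exponent of degree less than two. Write its compact facets as $\{\ell_j=1\}$ with $\ell_j$ linear, and assume $\ell_j(1,\dots,1)\leq m-1$ for all $j$. If the coefficients of $f=\sum_{\alpha\in\Gamma}c_\alpha x^\alpha$ are algebraically independent over $\Q$, then every matrix factorization of $f$ has zero Chern character.
\end{theorem}

Theorem \ref{A} already contradicts the conjecture (corollary \ref{fermat}). The same method gives counterexamples with integer coefficients.

\begin{theorem}\label{C}
For the singularity
$$f=x^2+y^4+z^6+w^{14}+yz^2w^6$$
the Hodge classes in vanishing cohomology form a one-dimensional space, but every matrix factorization of $f$ has zero Chern character. There are such examples in every even number $n\geq4$ of variables. In each of these dimensions the conjecture also fails for a projective morphism $W:X\to\mathbb{A}^1$ whose zero fiber has one singular point. It still fails after idempotent completion.
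\end{theorem}

The weights of this example add up to $83/84$, so it just misses being log canonical. In section \ref{lc} we show that no counterexample of this kind in four variables is log canonical.

One can instead define Hodge classes by the filtration coming from negative cyclic homology, as in \cite{BW2}. We neither prove nor disprove that version, which contains the classical Hodge conjecture for hypersurfaces.

The closest earlier results we know concern divisors. Parameswaran and van Straten \cite{PvS} and Brevik and Nollet \cite{BN} make the class group of an \emph{algebraic} local ring small while keeping its completion fixed. Our theorems are about the completion itself, in all odd dimensions. The plan of the proof is that of the infinitesimal Noether-Lefschetz theorem \cite{CGGH}. Derivations of $\C$ were used to obstruct cycles on singular varieties by Bloch \cite{Bl}.

\subsection{Summary of paper}
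Section 2 states the results we use. In section 3 we prove two facts about the Chern character as an element of the Milnor algebra: it is annihilated by every monomial whose coefficient in $f$ is generic, and it vanishes to high order. In section 4 we combine them through the Riemann-Roch formula of Polishchuk and Vaintrob, and prove the theorems above.

\subsection{Notation and conventions}
We fix $n=2m\geq4$ and write $R=\C[[x_1,\dots,x_n]]$, with maximal ideal $\mm$. The series $f\in\mm^2$ always has an isolated critical point, and $J_f=R/(\partial_1f,\dots,\partial_nf)$ is its Milnor algebra. Given positive weights $w=(w_1,\dots,w_n)$, we put $|w|=\sum w_i$ and let $R_{\geq a}$ and $R_{>a}$ be the ideals generated by the monomials of weight $\geq a$ and $>a$. All cyclic invariants are those of $\Z/2$-graded dg categories.

\section{Background on matrix factorizations and vanishing cohomology}

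\subsection{The Chern character and the Euler pairing}\label{basics}
A matrix factorization $E=(\Phi,\Psi)$ of $f$ is a pair of square matrices over $R$ with $\Phi\Psi=\Psi\Phi=f\cdot\id$. We combine them into an odd operator $D$ with $D^2=f\cdot\id$. The Euler pairing is
$$\chi(E,E')=\dim H^0\Hom(E,E')-\dim H^1\Hom(E,E').$$

By Eisenbud \cite{Ei}, every maximal Cohen-Macaulay module over a hypersurface in a regular local ring is $\coker\Phi$ for some matrix factorization. It is its own second syzygy up to free summands. Two factorizations are homotopy equivalent when their cokernels agree up to free summands.

The next result holds over any ground field of characteristic zero. We will also use it over $\C((t))$.

\begin{prop}[\cite{PV}, theorems 3.2.3 and 4.1.4]\label{hrr}
The Hochschild homology of $MF(R,f)$ is $J_f$, in even degree. The formula
$$\tau(\alpha)=\str(\partial_nD\cdots\partial_1D\circ\alpha)$$
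defines a map $\tau:H^0\Hom(E,E)\to J_f$, and the Chern character of $E$ is $\ch(E)=\tau(\id)$. Moreover
$$\chi(E,E')=(-1)^{\binom n2}\operatorname{Res}\left[\frac{\ch(E)\ch(E')\,dx}{\partial_1f,\dots,\partial_nf}\right].$$
\end{prop}

In particular $\ch(E)$ depends only on the homotopy type of $E$, and
\begin{equation}\label{kill}
a\cdot\ch(E)=0\quad\text{if $a\in R$ and $a\cdot\id_E$ is null-homotopic.}
\end{equation}

Suppose $X$ is smooth and $W^{-1}(0)$ has one singular point, at which $W$ has Taylor series $f$. Then $MF(R,f)$ is the idempotent completion of $MF(X,W)$ (\cite{Dy}, \cite{Or}), so the two categories have the same cyclic invariants. Conversely, every $f$ becomes a polynomial after a change of coordinates. By Elkik's theorem \cite{El}, any given factorization is then defined, up to homotopy equivalence, on an \'etale neighborhood of the origin.

\subsection{Numerical and homological equivalence}
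The Chern character lifts to a class $\ch_{HN}(E)$ in negative cyclic homology, which is a $\C[[u]]$-module. Inverting $u$ gives the class $\ch_{HP}(E)$ in periodic cyclic homology.

\begin{prop}[Brown and Walker]\label{numhom}
If $\chi(E,E')=0$ for all $E'$, then $\ch_{HP}(E)=0$ and $\ch(E)=0$.
\end{prop}
\begin{proof}
For a function with isolated singularities on a smooth affine variety in characteristic zero, the first assertion is theorem 1.6 of \cite{BW1}. We apply it on an \'etale neighborhood where $E$ is defined. Hochschild homology lies in one parity, so negative cyclic homology is free over $\C[[u]]$. Hence $\ch_{HN}(E)=0$, and its reduction $\ch(E)$ modulo $u$ is zero too.
\end{proof}

\subsection{Hodge classes}\label{vancoh}
Let $f$ be convergent, with Milnor fiber $M_f$, monodromy $T$ and link $L$. The group $H^{n-1}(M_f,\Q)$ carries Steenbrink's mixed Hodge structure \cite{St1}. The generalized $1$-eigenspace of $T$ is a substructure, and its weight filtration is the monodromy filtration centered at $n$. The space of Hodge classes is
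$$\Hdg(f)=\ker\big(T-1\,|\,H^{n-1}(M_f,\Q)\big)\cap F^m.$$
There is an isomorphism of mixed Hodge structures (see \cite{St2})
\begin{equation}\label{link}
\ker(T-1)\cong H^{n-2}(L,\Q)(-1).
\end{equation}
For an isolated singularity, the conjecture says that the classes $\ch_{HP}(E)$ span $\Hdg(f)$. In our counterexamples they are all zero and $\Hdg(f)\neq0$. So the normalization of Efimov's isomorphism will play no role.

\section{The Chern character in the Milnor algebra}

\subsection{Derivations of the ground field}
\begin{deff}
Let $f=\sum c_\alpha x^\alpha$ and let $S$ be a set of exponents. We call $f$ generic along $S$ if the $c_\alpha$ with $\alpha\in S$ are algebraically independent over the field generated by the $c_\alpha$ with $\alpha\notin S$.
\end{deff}

\begin{lemma}\label{der}
If $f$ is generic along $S$, then $x^\alpha\ch(E)=0$ for every $\alpha\in S$ and every matrix factorization $E$ of $f$.
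\end{lemma}
\begin{proof}
The field generated by all coefficients has a derivation that sends $c_\alpha$ to $1$ and all other coefficients to $0$. In characteristic zero it extends to a derivation $\delta$ of $\C$. Let $\delta$ act on $R$ through the coefficients, so that $\delta(f)=x^\alpha$. Applying it to the entries of $D^2=f\cdot\id$ gives
$$\delta(D)\,D+D\,\delta(D)=x^\alpha\cdot\id.$$
The odd matrix $\delta(D)$ has entries in $R$, so it is a null-homotopy. Now use (\ref{kill}).
\end{proof}

\subsection{The order of vanishing}
The entries of $D$ may have low order even when $f$ has high order. The next proposition shows that the Chern character has high order regardless. The initial form of $f$ may have a non-isolated singularity.

\begin{prop}\label{order}
Let $w$ be positive rational weights, let $f\in R_{\geq d}$ with $d\in\Q$, and put $\sigma=md-|w|$. For every matrix factorization $E$ of $f$, the class $\ch(E)$ lies in the image of $R_{\geq\sigma}$ in $J_f$.
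\end{prop}
\begin{proof}
After rescaling we may assume that the $w_i$ and $d$ are integers. Put $P=\C[[x,t]]$ and $K=\C((t))$, and write $t^wx=(t^{w_1}x_1,\dots,t^{w_n}x_n)$. The series
$$F=t^{-d}f(t^wx)$$
lies in the maximal ideal of $P$. If $E=(\Phi,\Psi)$, then
$$E_t=(\Phi_t,\Psi_t)=\big(\Phi(t^wx),\ t^{-d}\Psi(t^wx)\big)$$
is a factorization of $F$ over $P[1/t]$.

We first replace $E_t$ by a factorization without poles. Let $N\subset\coker\Phi_t$ be the $P$-submodule generated by the standard basis. It is a finitely generated $P/(F)$-module with $N[1/t]=\coker\Phi_t$. The hypersurface ring $P/(F)$ has dimension $n$, so the $n$-th syzygy of $N$ is maximal Cohen-Macaulay or zero. It is therefore $\coker\Phi'$ for a factorization $E'=(\Phi',\Psi')$ of $F$ over $P$.

The ring $K[[x]]$ is the $(x)$-adic completion of $P[1/t]$, so it is flat over $P$. After this base change $\coker\Phi'$ is an $n$-th syzygy of $\coker\Phi_t$. Since $n$ is even, the two modules agree up to free summands. Thus $E'$ and $E_t$ are homotopy equivalent over $K[[x]]$. There $F$ is a rescaling of $f$, so it has an isolated critical point, and we get
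$$\ch(E_t)=\ch(E')\quad\text{in }K[[x]]/(\partial_1F,\dots,\partial_nF).$$

We now compute both sides by proposition \ref{hrr}. The right side is represented by an element $\sum_\alpha G_\alpha(t)x^\alpha$ of $P$. For the left side, let $g=\str(\partial_nD\cdots\partial_1D)$. Each term of the supertrace contains every $\partial_i$ once, and has exactly $m$ factors that come from $\Psi$. So the left side is represented by
$$t^{|w|-md}g(t^wx)=t^{-\sigma}g(t^wx).$$
Apply the automorphism $x_i\mapsto t^{-w_i}x_i$ of $K[[x]]$. It carries the Jacobian ideal of $F$ to that of $f$, and we obtain
$$g=\sum_\alpha t^{\sigma-w\cdot\alpha}G_\alpha(t)\,x^\alpha\quad\text{in }J_f\otimes_\C K.$$
The sum is finite, because almost all monomials vanish in $J_f$. Take the coefficient of $t^0$. Since $G_\alpha\in\C[[t]]$, only the exponents with $w\cdot\alpha\geq\sigma$ contribute.
\end{proof}

\subsection{The nondegenerate case}
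For theorem \ref{B} we need one representative of $\ch(E)$ that satisfies the bound for all facets at once. We get it from the flatness of the Chern character, which also plays a role in \cite{BW1}.

\begin{prop}\label{newton}
Suppose $f$ is nondegenerate for a Newton polyhedron which meets all axes and has compact facets $\{\ell_j=1\}$. Then $\ch(E)$ lies in the span of the monomials $x^\alpha$ such that $\ell_j(\alpha)\geq m-\ell_j(1,\dots,1)$ for all $j$.
\end{prop}
\begin{proof}
A sufficiently high truncation of $f$ is obtained from $f$ by a coordinate change that agrees with the identity to any prescribed order. Passing to it changes neither $J_f$ nor the Chern characters in $J_f$. So we may assume that $f$ is a polynomial, and that $E$ is defined on an affine \'etale neighborhood with only one critical point.

By theorem 1.4 of \cite{Ef}, negative cyclic homology is
$$\widehat H=\Omega^n[[u]]/(ud-df\wedge)\Omega^{n-1}[[u]],$$
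and the canonical connection on $\widehat H[1/u]$ is $\nabla=\partial_u-m/u+f/u^2$. Let $\omega=\ch_{HN}(E)$. Modulo $u$ it is a nonzero constant times $\ch(E)\,dx$ (see \cite{KP}). It is the image of the horizontal generator under the dg functor $\C\to MF$ that picks out $E$. Dg functors respect the connection, so $\nabla\omega=0$.

The module $\widehat H$ is the completed Brieskorn lattice. In its usual notation $u=\partial_s^{-1}$, where the coordinate $s$ on the target of $f$ acts as $u^2\partial_u+f$. The equation $\nabla\omega=0$ therefore reads $\partial_ss\,\omega=m\omega$. Index the $V$-filtration so that $\partial_ss-\beta$ is nilpotent on $\operatorname{Gr}_V^\beta$. If $\omega\neq0$, its leading term is an eigenvector with eigenvalue $m$. Hence $\omega\in V^m$, and $\ch(E)\,dx\in V^m(J_f\,dx)$.

By M. Saito's theorem \cite{Sa}, the $V$-filtration on $J_f\,dx$ equals the Newton filtration. So $V^m(J_f\,dx)$ is spanned by the forms $x^\alpha dx$ with $\ell_j(\alpha+(1,\dots,1))\geq m$ for all $j$.
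\end{proof}

\section{Main problem}

\subsection{The Noether-Lefschetz theorems}
\begin{lemma}\label{criterion}
Suppose $f$ is generic along $S$, and every Chern character lies in the ideal of $J_f$ generated by the $x^\alpha$ with $\alpha\in S$. Then $\chi=0$, and $\ch(E)$ and $\ch_{HP}(E)$ vanish for all $E$.
\end{lemma}
\begin{proof}
By lemma \ref{der} this ideal annihilates every Chern character. So $\ch(E)\ch(E')=0$ for all $E$ and $E'$. Proposition \ref{hrr} gives $\chi=0$, and proposition \ref{numhom} gives the rest.
\end{proof}

Together with proposition \ref{order} this proves the weighted form of theorem \ref{A}.

\begin{theorem}\label{weighted}
Let $w$ be positive rational weights and let $f\in R_{\geq d}$. Suppose $f$ is generic along a set $S$ whose monomials generate an ideal containing $R_{\geq md-|w|}$. Then $\chi=0$, and every matrix factorization of $f$ has zero Chern character in Hochschild and in periodic cyclic homology.
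\end{theorem}

\begin{proof}[Proof of theorem \ref{A}]
Take $w=(1,\dots,1)$ and $d=\nu$, so that $\sigma=m(\nu-2)$. The monomials of degree $e$ generate $\mm^e\supset\mm^\sigma$, and theorem \ref{weighted} applies.

For optimality, assume $\sigma\geq\nu$ and rename the variables $x_1,y_1,\dots,x_m,y_m$. Put
$$a_i=x_i-y_i,\qquad b_i=\frac{x_i^\nu-y_i^\nu}{x_i-y_i},\qquad f_0=\sum_i a_ib_i.$$
We show that every $f\in f_0+\mm^{\sigma+1}$ has a factorization with nonzero Chern character. The quotient $R/(a,b)$ is $\C[x_1,\dots,x_m]/(x_1^{\nu-1},\dots,x_m^{\nu-1})$. Its socle has degree $\sigma$, so $\mm^{\sigma+1}\subset(a,b)$.

Suppose we have $a_i'\in a_i+\mm^2$ and $b_i'\in b_i+\mm^\nu$ with $f-\sum a_i'b_i'\in\mm^k$ for some $k>\sigma$. Write the degree $k$ part of this difference as $\sum(\alpha_ib_i+a_i\beta_i)$, with forms $\alpha_i$ of degree $k-\nu+1\geq2$ and $\beta_i$ of degree $k-1\geq\nu$. Adding $\alpha_i$ to $a_i'$ and $\beta_i$ to $b_i'$ moves the difference into $\mm^{k+1}$. In the limit we get $f=\sum a_i'b_i'$, where $(a',b')$ has the regular sequence $(a,b)$ as its initial forms.

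Let $E$ be the tensor product of the rank one factorizations $(a_i',b_i')$. Its endomorphism complex is the folded Koszul complex of $(a',b')$. Hence
$$\chi(E,E)=\dim R/(a',b')=(\nu-1)^m\neq0,$$
and $\ch(E)\neq0$ by proposition \ref{hrr}.
\end{proof}

\begin{proof}[Proof of theorem \ref{B}]
The series $f$ is generic along $\Gamma$. In particular it is nondegenerate, and so it has an isolated critical point. The exponents in proposition \ref{newton} satisfy
$$\ell_j(\alpha)\geq m-\ell_j(1,\dots,1)\geq1$$
for all $j$, so they lie in $\Gamma$. Apply lemma \ref{criterion}.
\end{proof}

\subsection{Hodge classes that are not Chern characters}
\begin{cor}\label{fermat}
Let $f_0$ be a form of degree $\nu$ defining a smooth hypersurface $Y\subset\mathbb{P}^{n-1}$, and assume $m(\nu-2)>\nu$. Let $f=f_0+h$, where $h$ is a very general form of degree $\nu+1$. Then all Chern characters of factorizations of $f$ vanish, while $\Hdg(f)$ is the space of primitive Hodge classes in $H^{n-2}(Y,\Q)$.
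\end{cor}
\begin{proof}
The first claim is theorem \ref{A} with $e=\nu+1$. Blowing up the origin resolves the germ $\{f=0\}$, with exceptional divisor $Y$ and normal bundle $\oo_Y(-1)$. The Gysin sequence identifies $H^{n-2}(L,\Q)$ with the Hodge structure $H^{n-2}_{prim}(Y,\Q)$. Now use (\ref{link}).
\end{proof}

A Fermat hypersurface of even dimension contains linear subspaces of half its dimension, and so it has nonzero primitive Hodge classes. The cases $(n,\nu)=(6,4)$ and $(8,3)$ show that the conjecture fails even for rational singularities.

For examples over $\Q$ there are no coefficients to differentiate. The Euler vector field takes over their role.

\begin{prop}\label{explicit}
Let $p_1,\dots,p_n$ be pairwise coprime positive integers. Put $w_i=1/(2p_i)$ and $\sigma=m-|w|$, and assume $\sigma>1$. Let
$$f=\sum_{i=1}^nx_i^{2p_i}+\prod_{i=1}^nx_i^{p_i-1}+r,$$
where $r$ is any polynomial in $R_{>\sigma}$. Then $\dim\Hdg(f)=1$, while $\chi=0$ and all Chern characters vanish.
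\end{prop}
\begin{proof}
Write $f_0=\sum x_i^{2p_i}$ and $h=\prod x_i^{p_i-1}$. They have weights $1$ and $\sigma$. We start with an arithmetic remark:
\begin{equation}\label{unique}
\text{if }0<k_i<2p_i\text{ and }\sum_i\frac{k_i}{2p_i}\in\Z,\text{ then }k_i=p_i\text{ for all }i.
\end{equation}
Indeed $\sum k_i/p_i$ is then an integer, so coprimality forces $p_i\mid k_i$.

Since $\sigma>1$, the polynomial $f$ is semi-quasihomogeneous with principal part $f_0$, and the two have the same monodromy (see \cite{AGV}). Its eigenvalues are $\exp(2\pi\sqrt{-1}\sum k_i/(2p_i))$ with $0<k_i<2p_i$. By (\ref{unique}) the eigenvalue $1$ occurs exactly once. Its eigenspace is a one-dimensional rational Hodge structure of weight $2m$, so it has type $(m,m)$. Thus $\dim\Hdg(f)=1$.

Filter $J_f$ by weight. The initial forms of the $\partial_if$ are the $\partial_if_0$, which form a regular sequence. So the associated graded algebra is $J_{f_0}$, with basis $\prod x_i^{k_i-1}$ for $0<k_i<2p_i$. Its top weight is $2\sigma$, attained by $h^2$. Therefore $h^2\neq0$ in $J_f$, and $R_{>2\sigma}$ maps to zero in $J_f$. By (\ref{unique}), the weight $\sigma$ part of $J_{f_0}$ is spanned by $h$. Proposition \ref{order} now gives, for any $E$,
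$$\ch(E)=c\,h+g\qquad\text{with }c\in\C,\ g\in R_{>\sigma}.$$

The operator $D/2$ is a null-homotopy of $f\cdot\id_E$, so $f\cdot\ch(E)=0$ by (\ref{kill}). On the other hand
$$f-\sum_iw_ix_i\partial_if\equiv(1-\sigma)h\pmod{R_{>\sigma}}.$$
It follows that $0=f\cdot\ch(E)=c(1-\sigma)h^2$ in $J_f$, and so $c=0$. Every Chern character thus comes from $R_{>\sigma}$, and the product of any two is zero. Propositions \ref{hrr} and \ref{numhom} finish the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
For $(p_1,\dots,p_4)=(1,2,3,7)$ we have $|w|=83/84$ and $\sigma=85/84>1$, so proposition \ref{explicit} applies. For larger even $n$, take the $p_i$ to be distinct odd primes. Then $|w|\leq m/3$ and $\sigma>1$.

For a projective example, start from one of these polynomials and let $r$ be a general form of large degree $N$. Let $G(x_0,x)$ be the homogenization of $f_0+h+r$. As $r$ varies, the only base point is the origin. By Bertini's theorem it is the only singular point of $\{G=0\}\subset\mathbb{P}^n$. Put
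$$X=\{G(x_0,x)=s\,x_0^N\}\subset\mathbb{P}^n\times\mathbb{A}^1,\qquad W=s.$$
Where $x_0\neq0$, the variety $X$ is a graph over $\mathbb{A}^n$. It is smooth along $x_0=0$ because $r$ defines a smooth hypersurface. So $X$ is smooth, $W$ is projective, and $W^{-1}(0)$ has one singular point, with germ $f_0+h+r$. By section \ref{basics} and proposition \ref{explicit}, the Chern character vanishes on the idempotent completion of $MF(X,W)$, although there is a nonzero Hodge class.
\end{proof}

\subsection{Consequences for modules}\label{modules}
For modules $M,N$ over $A=R/(f)$, Hochster's pairing $\theta(M,N)$ is the difference of the lengths of $\operatorname{Tor}^A_{2i}(M,N)$ and $\operatorname{Tor}^A_{2i+1}(M,N)$ for large $i$. Up to sign and dualizing one argument, it is the Euler pairing of the associated factorizations. Dao \cite{Dao1} showed that a pair with $\theta(M,N)=0$ is Tor-rigid. When $n=4$, the pairing $\theta$ factors through a definite form on $\Cl(A)\otimes\Q$ (\cite{DK}, section 7), and $\Cl(A)$ is torsion-free \cite{Dao2}. This gives the following.

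\begin{cor}
Let $f$ be as in theorem \ref{B}, theorem \ref{weighted} or proposition \ref{explicit}. Then $\theta=0$, and all finitely generated $A$-modules are Tor-rigid. If $n=4$, the complete local ring $A$ is factorial.
\end{cor}

\subsection{Log canonical threefolds}\label{lc}
In four variables, a semi-quasihomogeneous singularity of weight $1$ is log canonical exactly when $|w|\geq1$, that is, when $\sigma\leq1$. The next statement shows that the condition $\sigma>1$ was needed. Its proof is the usual one for the Lefschetz $(1,1)$-theorem, applied to a Du Bois singularity.

\begin{prop}
Let $n=4$, let $f$ be convergent, and suppose $\{f=0\}$ is log canonical. Then the $\Q$-span of the classes $\ch_{HP}(E)$ has dimension at least $\dim\Hdg(f)$.
\end{prop}
\begin{proof}
Let $V$ be a small contractible Stein representative of the germ. Choose a projective resolution $\pi:\widetilde V\to V$ that is an isomorphism off the origin, with reduced simple normal crossing exceptional divisor $Z=\bigcup Z_i$. The map
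$$H^2(\widetilde V,\Q)=H^2(Z,\Q)\to H^2(L,\Q)$$
is a surjection of mixed Hodge structures, whose kernel is spanned by the classes $[Z_i]$ (see \cite{St2}). Let $\eta$ be relatively ample. The matrix $(Z_i\cdot Z_j\cdot\eta)$ is negative definite. So the classes $\alpha$ with $\alpha\cdot Z_i\cdot\eta=0$ for all $i$ form a substructure that maps isomorphically to $H^2(L,\Q)$. By (\ref{link}), every element of $\Hdg(f)$ lifts to some $\alpha\in H^2(Z,\Q)\cap F^1$.

Such an $\alpha$ maps to zero in $\operatorname{Gr}_F^0H^2(Z,\C)=H^2(Z,\oo_Z)$. An isolated Gorenstein log canonical singularity is Du Bois \cite{Is}, so $H^2(\widetilde V,\oo)\cong H^2(Z,\oo_Z)$. By the exponential sequence, a multiple of $\alpha$ is the first Chern class of a line bundle $\mathcal L$ on $\widetilde V$. The reflexive hull of $\pi_*\mathcal L$ is a divisor class on $V$, whose first Chern class on $L$ is that multiple of the given class.

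Class groups inject under completion, so $\Cl(A)$ has rank at least $\dim\Hdg(f)$. Take factorizations associated with independent divisor classes. By section \ref{modules} they are independent modulo numerical equivalence. By proposition \ref{hrr} their classes $\ch(E)$ are independent over $\Q$, and hence so are their classes $\ch_{HP}(E)$.
\end{proof}

Granting the inclusion of Chern characters in Hodge classes stated in \cite{Ef}, the conjecture therefore holds for $MF(R,f)$ whenever $\{f=0\}$ is an isolated log canonical threefold singularity.

\end{document}
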